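\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{sat}{Theorem}[section]
\newtheorem{lem}[sat]{Lemma}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{testing}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{remark}
\newtheorem*{bem}{Remark}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\CS}{\mathcal S}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\D}{\partial}
\newcommand{\Thu}{\mu_{\mathrm{Thu}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{A short proof of curve counting for cocompact actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erlandsson, Parlier and Souto proved that, for any discrete and cocompact action of a surface group on a geodesic metric space, the number of curves of a given type with translation length at most $L$ is asymptotic to a positive multiple of $L^{6g-6+2r}$. We give a short proof whose only counting input is Mirzakhani's theorem on simple curves. The action is handled by a one-page averaging argument. Self-intersections are handled by a bounded-to-one map from the mapping class group to the set of simple curves, which is obtained by compactness.
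\end{abstract}
\maketitle

\section{}

Throughout, $\Sigma$ is a compact, connected, orientable surface of genus $g$ with $r$ boundary components, where $3g+r>3$. We write $\Map=\Map(\Sigma)$ for its full mapping class group and set
$$d=6g-6+2r.$$
A {\em curve} is a non-trivial conjugacy class in $\Gamma=\pi_1(\Sigma)$; it need be neither simple nor primitive. It is {\em essential} if it cannot be homotoped into $\D\Sigma$. The orbit $\CS_{\gamma_0}=\Map\cdot\gamma_0$ is the set of curves {\em of type} $\gamma_0$. An isometric action of $\Gamma$ on a metric space $X$ gives each curve a length
$$\ell_X(\gamma)=\inf_{p\in X}d_X(p,\gamma p).$$
The purpose of this note is to give a short proof of the main theorem of \cite{EPS}.

\begin{sat}[Erlandsson--Parlier--Souto]\label{main}
Suppose that $\Gamma$ acts discretely, cocompactly and by isometries on a geodesic metric space $X$. For every essential curve $\gamma_0$, the quotient
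$$\frac{\#\{\gamma\in\CS_{\gamma_0}:\ell_X(\gamma)\le L\}}{L^{d}}$$
has a finite positive limit as $L\to\infty$.
\end{sat}

Taking for $X$ a Cayley graph, one counts curves by word length in any finite generating set. For hyperbolic length the theorem is due to Mirzakhani, first for simple curves \cite{M1} and then in general \cite{M2}.

As in \cite{EPS}, we split the problem into a statement about $X$ and a statement about $\gamma_0$. Both are phrased in terms of geodesic currents.

\begin{sat}\label{length}
For $X$ as in Theorem \ref{main}, there is a continuous homogeneous function $F$ on the space of currents, positive on non-zero currents, such that $F-\ell_X$ is bounded on the set of curves.
\end{sat}

\begin{sat}\label{measures}
For every essential curve $\gamma_0$, the measures
$$\nu_L^{\gamma_0}=\frac1{L^d}\sum_{\gamma\in\CS_{\gamma_0}}\delta_{\gamma/L}$$
converge, as $L\to\infty$, to a positive multiple of the Thurston measure.
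\end{sat}

Both statements are known. We compare the earlier proofs with the ones given here.

Theorem \ref{length} is essentially the continuous extension of stable length to currents. Bonahon \cite{B3} obtained this extension under a uniqueness assumption on geodesics. In \cite{EPS} it is proved for all torsion free hyperbolic groups, by integrating distances in $X$ between returns of Gromov's geodesic flow to a transversal. Return maps are discontinuous, so the transversal has to be adapted to the current. Later approaches use the smoothing of crossings \cite{MT} or approximation by Green metrics \cite{CMR}. We keep from \cite{EPS} the idea of integrating distances along the flow and controlling the error by the stability of quasi-geodesics. However, we use the geodesic flow of a hyperbolic metric and run it for a fixed time. Then $F$ is a locally uniform limit of functions which are visibly continuous, and the same estimate compares $F$ with $\ell_X$. This is the estimate used to homogenize a quasimorphism; it is also familiar for almost additive potentials, see \cite{Cuneo}.

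Theorem \ref{measures} is deduced in \cite{EPS} from Mirzakhani's count of non-simple curves \cite{M2} and from a result of Erlandsson and Souto \cite[Proposition 4.1]{ES1}: every accumulation point of the $\nu_L^{\gamma_0}$ is a multiple of the Thurston measure. Erlandsson and Souto later removed the dependence on \cite{M2}, see \cite[Theorem 8.1]{book} and \cite{ES2}. The short argument in \cite{ES2} still takes the result on accumulation points as given. Its proof in \cite{ES1} is long: one resolves the crossings of a curve, and shows by means of immersed train tracks, called radallas, that the resulting map to simple multicurves is bounded-to-one.

The main new observation of this note is that a bounded-to-one map can be found without looking at any crossing. There are simple curves $\alpha_1,\dots,\alpha_k$ such that each mapping class $\phi$ is determined, up to bounded ambiguity, by a suitable one of the curves $\phi\alpha_j$ (Lemma \ref{simple}). Unique ergodicity forces $\phi\alpha_j$ and $\phi\gamma_0$ to point, typically, in almost the same direction. The rest follows known lines. The use of ergodicity to identify accumulation points comes from \cite{M1,ES1}. The multiplicative constant is found by exchanging $\phi$ and $\phi^{-1}$ as in \cite{RS,ES2}, except that we use weights in place of a fundamental domain. Surfaces with boundary or of low complexity then need no separate treatment.

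Beyond basic facts on currents and quasi-geodesics, we thus rely only on Masur's theorems on the Thurston measure and on Mirzakhani's theorem for simple curves. These are stated in section \ref{sec-background}. Theorem \ref{length} is proved in section \ref{sec-length}, Theorem \ref{measures} in section \ref{sec-measures}, and Theorem \ref{main} in section \ref{sec-count}. A reader who grants the counting results quoted in \cite{EPS} can skip section \ref{sec-measures} altogether.

\section{}\label{sec-background}

This section fixes notation and lists the facts used without proof. See \cite{B1,B2,book} for currents, and \cite[Section 2]{RS} for a summary which includes surfaces with boundary.

\subsection{Currents}
Give $\Sigma$ a hyperbolic metric with geodesic boundary, so that its universal cover $\tilde\Sigma$ is a convex subset of $\mathbb H^2$. Let $\Omega\subset T^1\Sigma$ be the compact set of vectors tangent to bi-infinite geodesics. A {\em current} is a finite measure $\mu$ on $\Omega$ invariant under the geodesic flow and under $v\mapsto-v$. We denote its mass by $\ell(\mu)$. In the weak-* topology, $\ell$ is continuous and has compact sublevel sets. A curve $\gamma$ defines a current: arc length along its closed geodesic, counted with multiplicity and shared equally between the two directions. Thus $\ell(\gamma)$ is the hyperbolic length. The group $\Map$ acts on currents by linear homeomorphisms, and the intersection number extends to a continuous, symmetric, bilinear and $\Map$-invariant form $\iota$.

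From now on the essential curve $\gamma_0$ is fixed, and simple curves are understood to be essential. The space $\ML$ of measured laminations is the closure of the set of weighted simple curves. Let $\CC$ be the closed convex cone spanned by $\ML$ and $\CS_{\gamma_0}$. It is $\Map$-invariant, locally compact and metrizable. Convergence of measures on $\CC$ is tested against compactly supported continuous functions.

Fix a finite sum $\sigma$ of simple curves which together fill $\Sigma$, and set
$$|\mu|=\iota(\mu,\sigma),\qquad \|\phi\|=|\phi\sigma|\qquad(\mu\in\CC,\ \phi\in\Map).$$
Closed geodesics in the interior with a bounded number of self-intersections avoid a fixed neighborhood of $\D\Sigma$, and hence so do the currents in $\CC$. Consequently $\ML=\{\mu\in\CC:\iota(\mu,\mu)=0\}$, and $|\cdot|$ is positive on $\CC\setminus\{0\}$. By compactness, $|\cdot|$ and $\ell$ agree on $\CC$ up to a bounded factor.

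Note that $\|\phi\|=\|\phi^{-1}\|$. A filling system of curves has finite stabilizer, so for each $R$ only finitely many $\phi$ satisfy $\|\phi\|\le R$.

\subsection{The Thurston measure}
The Thurston measure $\Thu$ is a $\Map$-invariant Radon measure on $\CC$ with support $\ML$, and $\Thu(tE)=t^d\Thu(E)$ for $t>0$. If $f$ is continuous and homogeneous, meaning $f(t\mu)=tf(\mu)$, then the dilates of $\{f=1\}$ are pairwise disjoint, and so
\begin{equation}\label{level}
\Thu(\{f=1\})=0.
\end{equation}
We call $\lambda\in\ML\setminus\{0\}$ {\em generic} if every $\kappa\in\ML$ with $\iota(\lambda,\kappa)=0$ is a multiple of $\lambda$. Filling uniquely ergodic laminations are generic.

\begin{named}{Masur's theorems}
The measure $\Thu$ is ergodic under $\Map$, and $\Thu$-almost every lamination is generic.
\end{named}

See \cite{Mas2} and \cite{Mas1} respectively, and also \cite{Kerckhoff,LM}.

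\begin{named}{Mirzakhani's theorem for simple curves}
For every simple curve $\alpha$ there is $c_\alpha>0$ such that $\nu_L^\alpha\to c_\alpha\Thu$ as $L\to\infty$.
\end{named}

This is \cite[Theorem 6.4]{M1}. It is stated there for unoriented curves and a finite index subgroup of $\Map$. Our orbit is a finite union of such orbits, with all curves counted once or all counted twice, so only the constant changes.

\section{}\label{sec-length}

In this section we deal with the space $X$.

\begin{proof}[Proof of Theorem \ref{length}]
By the Milnor--Schwarz theorem \cite[I.8.19]{BH} there is a $\Gamma$-equivariant quasi-isometry $\Phi:\tilde\Sigma\to X$, not necessarily continuous. In particular $X$ is Gromov hyperbolic. Choose $o\in X$ and a compactly supported continuous function $\rho\ge0$ on $\tilde\Sigma$ whose $\Gamma$-translates add up to $1$. The function
$$D(x,y)=\sum_{a,b\in\Gamma}\rho(a^{-1}x)\,\rho(b^{-1}y)\,d_X(ao,bo)$$
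on $\tilde\Sigma\times\tilde\Sigma$ is continuous, symmetric and invariant under the diagonal action of $\Gamma$. There is a constant $B$ such that
\begin{align}
|D(x,y)-d_X(\Phi x,\Phi y)|&\le B\quad\text{for all }x,y,\label{close}\\
|D(x,y)+D(y,z)-D(x,z)|&\le B\quad\text{whenever }y\in[x,z].\label{additive}
\end{align}
Indeed, \eqref{close} holds because $d_X(\Phi x,ao)$ is uniformly bounded when $\rho(a^{-1}x)\neq0$. Then \eqref{additive} follows from the stability of quasi-geodesics \cite[III.H.1.7]{BH}, which puts $\Phi y$ uniformly close to a geodesic from $\Phi x$ to $\Phi z$.

For $v\in\Omega$ let $\tilde v:\BR\to\tilde\Sigma$ be a lift of the geodesic with initial vector $v$. For $t>0$ set
$$F_t(\mu)=\frac1t\int_\Omega D(\tilde v(0),\tilde v(t))\,d\mu(v).$$
The integrand is independent of the lift and continuous in $(v,t)$. So $F_t(\mu)$ is linear in $\mu$, and continuous in $\mu$ and in $t$. Cut $[0,nt]$ into $n$ intervals of length $t$. From \eqref{additive} and the flow invariance of $\mu$ we get
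$$|F_{nt}(\mu)-F_t(\mu)|\le \frac{B\,\ell(\mu)}t.$$
Passing through a common multiple of $s$ and $t$ gives $|F_s(\mu)-F_t(\mu)|\le(\frac1s+\frac1t)B\,\ell(\mu)$ when $s/t$ is rational, and hence for all $s,t>0$ by continuity. Thus $F=\lim_{s\to\infty}F_s$ exists, and
\begin{equation}\label{uniform}
|F(\mu)-F_t(\mu)|\le\frac{B\,\ell(\mu)}t\quad\text{for all }t>0.
\end{equation}
The convergence is locally uniform, so $F$ is continuous and homogeneous. Since $\Phi$ is a quasi-isometry, \eqref{close} gives $F\ge c\,\ell$ for some $c>0$.

Now let $\gamma\in\Gamma$ be non-trivial and let $x$ lie on its axis. By \eqref{close} we have $D(x,\gamma x)\ge\ell_X(\gamma)-B$. On the other hand, for $p\in X$ and $n\ge1$, \eqref{additive} and \eqref{close} give
$$n\big(D(x,\gamma x)-B\big)\le D(x,\gamma^nx)\le n\,d_X(p,\gamma p)+2\,d_X(p,\Phi x)+B.$$
Dividing by $n\to\infty$ and taking the infimum over $p$, we find $D(x,\gamma x)\le\ell_X(\gamma)+B$. For $t=\ell(\gamma)$, the number $F_t(\gamma)$ is the mean of $D(x,\gamma x)$ along the axis, and so it is within $B$ of $\ell_X(\gamma)$. By \eqref{uniform} it is also within $B$ of $F(\gamma)$. Hence $|F(\gamma)-\ell_X(\gamma)|\le2B$.
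\end{proof}

\begin{bem}
Applying the last inequality to the powers of $\gamma$ shows that $F(\gamma)$ is the stable length of $\gamma$. So $F$ is the function constructed in \cite{EPS}. We do not treat other hyperbolic groups, which play no role in Theorem \ref{main}.
\end{bem}

\section{}\label{sec-measures}

We now prove Theorem \ref{measures}. We pass from curves of type $\gamma_0$ to mapping classes, and from mapping classes to simple curves. The intermediate objects are the measures
$$m_L=\frac1{L^d}\sum_{\phi\in\Map}\delta_{\phi\sigma/L}.$$

\subsection{From mapping classes to simple curves}
Say that $\mu\in\CC$ {\em binds} if $\iota(\mu,\kappa)>0$ for every non-zero $\kappa\in\ML$. Since $\{\kappa\in\ML:|\kappa|=1\}$ is compact, there is then $\epsilon>0$ with
\begin{equation}\label{bind}
\iota(\mu',\kappa)\ge\epsilon|\kappa|\quad\text{for all $\kappa\in\ML$ and all $\mu'$ near $\mu$.}
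\end{equation}
In particular, binding is an open condition. Directly from the definitions, if $\lambda$ is generic and $\iota(\mu,\lambda)>0$, then $\mu+\lambda$ binds.

\begin{lem}\label{proper}
Let $\xi\in\CC$ be a curve and let $\mu_0\in\CC$ be such that $\mu_0+\xi$ binds. Then $\mu_0$ has an open neighborhood $U$ such that, for every $R$, the set
$$\{h\in\Stab(\xi):|h\mu|\le R\text{ for some }\mu\in U\}$$
is finite.
\end{lem}

\begin{proof}
Apply \eqref{bind} at $\mu_0+\xi$, taking for $\kappa$ the components of $h^{-1}\sigma$. For $\mu$ near $\mu_0$ and all $h\in\Stab(\xi)$ we get
$$\epsilon\|h\|\le\iota(\mu+\xi,h^{-1}\sigma)=|h\mu|+|\xi|.$$
So $\|h\|$ is bounded on the set in question.
\end{proof}

The next lemma takes the place of radallas.

\begin{lem}\label{simple}
There are simple curves $\alpha_1,\dots,\alpha_k$, a number $M$, and an at most $M$-to-one map $s$ from $\Map$ to the set of simple curves, such that $s(\phi)\in\{\phi\alpha_1,\dots,\phi\alpha_k\}$ for all $\phi$.
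\end{lem}

\begin{proof}
Let $\mu\in\CC$ with $|\mu|=1$. The function $\iota(\mu,\cdot)$ is positive at some component of $\sigma$, hence on a non-empty open subset of $\ML$, hence at some generic $\lambda$. So $\mu+\lambda$ binds. Approximating $\lambda$ by weighted simple curves, we find a simple curve $\alpha$ such that $\mu+\alpha$ binds.

By Lemma \ref{proper}, the compact set $\{\mu\in\CC:|\mu|=1\}$ is therefore covered by open sets $U_1,\dots,U_k$, each with a simple curve $\alpha_j$ for which
$$Z_j=\{h\in\Stab(\alpha_j):|h\mu|\le1\text{ for some }\mu\in U_j\}$$
is finite. Given $\phi$, choose $j=j(\phi)$ such that $\mu_\phi=\phi^{-1}\sigma/\|\phi\|$ lies in $U_j$, and set $s(\phi)=\phi\alpha_j$.

Suppose that $s(\phi)=s(\psi)$ and $j(\phi)=j(\psi)=j$. If $\|\psi\|\le\|\phi\|$, then $h=\psi^{-1}\phi$ fixes $\alpha_j$ and $|h\mu_\phi|=\|\psi\|/\|\phi\|\le1$, so $h\in Z_j$. Otherwise $h^{-1}\in Z_j$ by symmetry. We can thus take $M=2\sum_j\#Z_j$.
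\end{proof}

\subsection{From curves to mapping classes}

\begin{lem}\label{short}
Let $\xi$ be $\gamma_0$ or a simple curve. There is $C$ such that every $\gamma\in\CS_\xi$ can be written as $\gamma=\phi\xi$ with $\|\phi\|\le C|\gamma|$.
\end{lem}

\begin{proof}
Fix a decomposition of $\Sigma$ into convex polygons, with $1$-skeleton $\Lambda\supset\D\Sigma$, and realize $\gamma$ as a geodesic. The graph $\gamma\cup\Lambda$ cuts $\Sigma$ into discs. For as long as possible, erase an edge outside $\gamma\cup\D\Sigma$ which separates two different faces or has a free end. The faces remain discs. We end up with a graph $\Theta$ which has no vertex of valence one, and has exactly one face in each component of $\Sigma\setminus(\gamma\cup\D\Sigma)$.

The number of these components is bounded in terms of the self-intersection number of $\xi$. By Euler's formula, once vertices of valence two are suppressed, the number of edges of $\Theta$ is bounded as well. If $\xi$ is the $q$-th power of a primitive curve, then the closed edge path $\gamma$ runs at most $q$ times over each edge. Hence, up to homeomorphisms of $\Sigma$, only finitely many pairs $(\Theta,\gamma)$ occur.

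Choose representatives $(\Theta_i,\gamma_i)$ among these pairs, and mapping classes $\phi_i$ with $\gamma_i=\phi_i\xi$. Homotope the components of $\phi_i\sigma$ to edge paths in $\Theta_i$, and let $N$ bound their total combinatorial length for all $i$. If a homeomorphism $\psi$ takes $(\Theta_i,\gamma_i)$ to $(\Theta,\gamma)$, then $\phi=\psi\phi_i$ satisfies $\phi\xi=\gamma$ and
$$\ell(\phi\sigma)\le N\length(\Theta)\le N\big(\ell(\gamma)+\length(\Lambda)\big).$$
This suffices, because $\ell(\gamma)$ is bounded away from $0$ and $\ell$ is comparable to $|\cdot|$.
\end{proof}

\subsection{Accumulation points}

\begin{lem}\label{sublimit}
Let $(\nu_L)$ be either of the families $(m_L)$ and $(\nu_L^{\gamma_0})$. Every sequence $L_n\to\infty$ has a subsequence along which $\nu_L\to c\,\Thu$ for some $c\ge0$.
\end{lem}

\begin{proof}
In both cases $\nu_L$ is $\Map$-invariant and has the form $L^{-d}\sum_{\phi\in A}\delta_{\phi\xi/L}$, where $\|\phi\|/|\phi\xi|$ is bounded on $A\subset\Map$. For $m_L$ take $\xi=\sigma$ and $A=\Map$. For $\nu_L^{\gamma_0}$ take $\xi=\gamma_0$ and use Lemma \ref{short} to choose one $\phi$ for each curve.

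Let $s$ be as in Lemma \ref{simple}. By compactness, $|\phi\alpha_j|=\iota(\alpha_j,\phi^{-1}\sigma)$ is at most a constant times $|\phi^{-1}\sigma|=\|\phi\|$. Using also the invariance of $\iota$, we find $C$ such that, for all $\phi\in A$,
\begin{equation}\label{pair}
|s(\phi)|\le C|\phi\xi|,\qquad\iota(\phi\xi,s(\phi))\le C,\qquad\iota(\phi\xi,\phi\xi)\le C.
\end{equation}
Consider the measures
$$\pi_L=\frac1{L^d}\sum_{\phi\in A}\delta_{(\phi\xi/L,\ s(\phi)/L)}\quad\text{on}\quad Y=\{(\mu,\lambda)\in\CC\times\ML:|\lambda|\le C|\mu|\}.$$
The first marginal of $\pi_L$ is $\nu_L$. The second is at most $M\sum_j\nu_L^{\alpha_j}$, which converges to some $C'\Thu$ by Mirzakhani's theorem. So the $\pi_{L_n}$ are bounded on compact sets, and along a subsequence they converge to a measure $\pi$ whose second marginal is at most $C'\Thu$. The first projection $Y\to\CC$ is proper, so along this subsequence $\nu_L$ converges to the first marginal $\nu$ of $\pi$. In particular, $\nu$ is a $\Map$-invariant Radon measure.

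For $\pi$-almost every $(\mu,\lambda)$ the lamination $\lambda$ is generic, and dividing the last two inequalities of \eqref{pair} by $L^2$ shows that $\iota(\mu,\lambda)=\iota(\mu,\mu)=0$. Thus $\mu$ is a multiple of $\lambda$, and a positive one since $|\lambda|\le C|\mu|$. It follows that $\nu$ vanishes on every $\Thu$-null Borel set which is invariant under scaling.

Now let $E$ be any $\Thu$-null Borel set. All its dilates are null. By Fubini's theorem, so is the scaling invariant set of those $\mu$ for which $\{t>0:\mu\in tE\}$ has positive Lebesgue measure. That set is therefore $\nu$-null, and Fubini's theorem gives $\nu(tE)=0$ for almost every $t$. Hence, for each $\epsilon>0$, the $\Map$-invariant Radon measure
$$E\mapsto\frac1\epsilon\int_1^{1+\epsilon}\nu(tE)\,dt$$
is absolutely continuous with respect to $\Thu$. By ergodicity it is a multiple of $\Thu$. So is its limit $\nu$ as $\epsilon\to0$.
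\end{proof}

\subsection{The constant}

\begin{lem}\label{unfold}
Let $\xi$ be $\gamma_0$ or a simple curve. There is $I_\xi\in(0,\infty)$ such that, whenever $L_n\to\infty$ and $m_{L_n}\to c\,\Thu$, we have
$$\nu_{L_n}^\xi(\{|\cdot|\le1\})\to c\,I_\xi.$$
\end{lem}

\begin{proof}
Let $H=\Stab(\xi)$ and consider the open cone
$$W=\{\mu\in\CC:|\mu|<K\,\iota(\xi,\mu)\}.$$
We take $K$ larger than the constant of Lemma \ref{short}, and large enough for $W$ to meet $\ML$. We also require $\Thu(\D W)=0$. This excludes only countably many $K$, since the boundaries for different $K$ meet only at $0$. Set $N(\mu)=\#\{h\in H:h\mu\in W\}$ and, with $1/\infty=0$,
$$u(\mu)=\begin{cases}1/N(\mu)&\text{if }\mu\in W\text{ and }\iota(\xi,\mu)\le1,\\0&\text{otherwise.}\end{cases}$$

The cosets $H\phi$ correspond bijectively to the curves $\gamma=\phi^{-1}\xi$ of type $\xi$, and $|\gamma|=\iota(\xi,\phi\sigma)$. The condition $h\phi\sigma\in W$ reads $\|h\phi\|<K|\gamma|$. It holds for finitely many $h\in H$, and for at least one by Lemma \ref{short} and the symmetry of $\|\cdot\|$. Therefore $\sum_{h\in H}u(h\phi\sigma/L)$ equals $1$ if $|\gamma|\le L$, and $0$ otherwise. Summing over the cosets gives
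\begin{equation}\label{unfolded}
\nu_L^\xi(\{|\cdot|\le1\})=\int u\,dm_L.
\end{equation}

The function $u$ is bounded by $1$ and vanishes outside the compact set $\{|\cdot|\le K\}$. We claim that it is constant near $\Thu$-almost every $\lambda$. We may assume that $\lambda$ is generic, that $\lambda\notin H\cdot\D W$, and, by \eqref{level}, that $\iota(\xi,\lambda)\ne1$. If $\lambda\notin W$, then $u$ vanishes near $\lambda$. If $\lambda\in W$, then $\iota(\xi,\lambda)>0$ and so $\lambda+\xi$ binds. Since $h\mu\in W$ means $|h\mu|<K\iota(\xi,\mu)$, Lemma \ref{proper} shows that only finitely many $h$ contribute to $N$ near $\lambda$. None of them takes $\lambda$ into $\D W$, so $N$ is finite and constant near $\lambda$. This proves the claim.

We may thus pass to the limit in \eqref{unfolded}, with $I_\xi=\int u\,d\Thu<\infty$. We have also seen that $u>0$ almost everywhere on the open set $W\cap\{\iota(\xi,\cdot)<1\}$. This set meets $\ML$, so $I_\xi>0$.
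\end{proof}

\begin{proof}[Proof of Theorem \ref{measures}]
Fix a simple curve $\alpha$ and let $b=\Thu(\{|\cdot|\le1\})\in(0,\infty)$. By Lemma \ref{sublimit}, every sequence $L_n\to\infty$ has a subsequence along which $m_L\to c\,\Thu$ and $\nu_L^{\gamma_0}\to c'\Thu$ for some $c,c'\ge0$. We also have $\nu_L^\alpha\to c_\alpha\Thu$. Lemma \ref{unfold} and \eqref{level} give
$$c_\alpha b=c\,I_\alpha\qquad\text{and}\qquad c'b=c\,I_{\gamma_0}.$$
So $c'=c_\alpha I_{\gamma_0}/I_\alpha$, a positive number which does not depend on the sequence.
\end{proof}

\section{}\label{sec-count}

It remains to put the two halves together.

\begin{proof}[Proof of Theorem \ref{main}]
Let $F$ be as in Theorem \ref{length}, with $|F-\ell_X|\le C$ on curves. By Theorem \ref{measures} we have $\nu_L^{\gamma_0}\to c_{\gamma_0}\Thu$ with $c_{\gamma_0}>0$. The set $\{F\le1\}$ is a compact neighborhood of $0$ in $\CC$, and its boundary is $\Thu$-null by \eqref{level}. Hence $N_F(L)=\#\{\gamma\in\CS_{\gamma_0}:F(\gamma)\le L\}$ satisfies
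$$\frac{N_F(L)}{L^d}=\nu_L^{\gamma_0}(\{F\le1\})\longrightarrow c_{\gamma_0}\,\Thu(\{F\le1\})\in(0,\infty).$$
Since
$$N_F(L-C)\le\#\{\gamma\in\CS_{\gamma_0}:\ell_X(\gamma)\le L\}\le N_F(L+C),$$
the quotient in Theorem \ref{main} has the same limit.
\end{proof}

\begin{bem}
As in \cite{EPS}, the limit is the product of a factor depending only on $\gamma_0$ and a factor depending only on the action. In particular, the relative frequency of two types of curves is the same for all $X$.
\end{bem}

\end{document}
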